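\documentclass[10pt, oneside, a4paper]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{enumerate}
\usepackage{titlesec}
\usepackage[hidelinks]{hyperref}

\titleformat{\subsection}[runin]{\bfseries}{\thesubsection.}{0.2em}{}[.\hspace{0.3em}-- ]
\titleformat{\section}{\centering\large\bfseries}{\thesection.}{0.2em}{}

\newtheorem{theo}{Theorem}[section]
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\newtheorem{icoro}[itheo]{Corollary}
\newtheorem{iknown}{Theorem}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rema}[theo]{Remark}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\Ga}{\mathbb{G}_a}
\newcommand{\Gm}{\mathbb{G}_m}
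\newcommand{\Ca}{\mathcal{C}}
\newcommand{\Om}{\Omega}
\newcommand{\HH}{\mathrm{H}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\ord}{ord}

\title{Hilbert's tenth problem for homogeneous spaces\\ over global function fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\hfill\rule{7cm}{0.5pt}\hfill\phantom{.}

\paragraph{Abstract --}
Let $K$ be a global function field. We prove that no algorithm decides whether a homogeneous space of a smooth connected linear algebraic group over $K$ has a rational point. More precisely, every affine variety $V$ over $K$ embeds in a homogeneous space $X$ with $X(K)=V(K)$. The space $X$ is a form of affine space, the group is unipotent of class at most $2$, and the stabilisers are infinitesimal.

We also prove that the problem becomes decidable when the stabilisers are trivial: there is an algorithm which decides whether a torsor under an arbitrary affine group scheme of finite type over $K$ has a rational point. Both results hold in every positive characteristic.

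\smallskip
\noindent{\it 2020 Math.\ Subj.\ Classification:} 11U05, 14M17, 20G30, 14G17.

\noindent\hfill\rule{7cm}{0.5pt}\hfill\phantom{.}

\section*{Introduction}\setcounter{section}{0}

\subsection{Deciding the existence of rational points}
Let $K$ be a global function field of characteristic $p$. Hilbert's tenth problem over $K$ asks for an algorithm which decides whether a given variety has a $K$-rational point. Its answer is known:

\begin{iknown}[Pheidas \cite{Phe}, Videla \cite{Vid}, Shlapentokh \cite{Shl}, Eisentr\"ager \cite{Eis}]\label{H10}
No algorithm decides whether a given affine $K$-scheme of finite type has a $K$-rational point.
\end{iknown}

\noindent
Much more precise information on the Diophantine sets of such fields has recently been obtained by Pasten and Vidaux \cite{PV} and by Fehm \cite{Feh}. One may still hope for an algorithm when the geometry of the variety is simple enough, and homogeneous spaces of linear algebraic groups are among the first candidates.

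Over number fields, there are good reasons for this hope. Sarkisyan \cite{Sar} showed how to decide whether two points lie in the same orbit under the rational points of a linear algebraic group, granting the Hasse principle for simply connected groups, which is now a theorem. Grunewald and Segal \cite{GS} solved the orbit problem for arithmetic groups. Borovoi \cite{Bor96} proved that the Brauer--Manin obstruction governs the existence of rational points on homogeneous spaces of connected linear groups with connected stabilisers. A conjecture of Colliot-Th\'el\`ene predicts the same for arbitrary stabilisers. Statements of this kind lead to algorithms, since one can look for a point and for an obstruction at the same time (see \cite{Poo}).

Over $K$, analogues of Borovoi's theorem were proved by Demarche and Harari \cite{DH} when the group and the stabilisers are reductive, and by \DJ onlagi\'c \cite{Don} when the group is commutative. Conrad \cite{Con} proved the finiteness of class numbers and of Tate--Shafarevich sets for all affine group schemes of finite type. These results leave two questions open: {\it Can one decide whether a homogeneous space of a linear algebraic group over $K$ has a rational point? Can one at least do so for torsors?}

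\subsection{Main results}
The answer to the first question is negative, even for connected commutative stabilisers.

\begin{itheo}\label{thA}
Let $K$ be a global function field. No algorithm decides, given a smooth connected affine $K$-group $G$ and a homogeneous space $X$ of $G$, whether $X(K)\neq\emptyset$.

This remains true if $G$ is required to be unipotent of class at most $2$, the geometric stabilisers to be commutative and infinitesimal, and $X$ to have a point over every completion of $K$.
\end{itheo}

\noindent
The answer to the second one is positive, with no hypothesis on the affine group scheme.

\begin{itheo}\label{thB}
There is an algorithm which, given a global function field $K$, an affine $K$-group scheme $G$ of finite type and a $G$-torsor $X$, decides whether $X(K)\neq\emptyset$.
\end{itheo}

\begin{icoro}\label{corC}
The following problems are decidable over a global function field $K$.
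\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item Given an action of an affine $K$-group scheme $G$ of finite type on a quasi-projective $K$-scheme $Y$, and $y,y'\in Y(K)$, decide whether $y'\in G(K)\cdot y$.
\item Decide whether two finite-dimensional $K$-algebras, associative or not, are isomorphic.
\item Decide whether two closed subschemes of $\mathbb{P}^n_K$ are projectively equivalent over $K$.
\end{enumerate}
\end{icoro}

Theorem \ref{thA} is a consequence of the next statement, which shows that the rational points of a homogeneous space can be as complicated as those of any variety. As usual, $\alpha_q$ is the kernel of $x\mapsto x^q$ on $\Ga$.

\begin{itheo}\label{thD}
Let $Q_1,\dots,Q_m\in K[x_1,\dots,x_n]$ have degree at most $2$ and no constant term. For $c\in K^m$, let $V_c\subset\A^n$ be defined by $Q_l(x)=c_l$ for $1\le l\le m$. One can write down a power $q$ of $p$, a $K$-group $G$ and a family $(X_c)_{c\in K^m}$ of smooth affine $K$-varieties such that:
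\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item The group $G$ is smooth, connected, and unipotent of class at most $2$.
\item Each $X_c$ is a homogeneous space of $G$, with geometric stabilisers isomorphic to $\alpha_q^{mn}$.
\item Each $X_c$ becomes isomorphic to an affine space over $K^{1/q}$.
\item There is a closed immersion $V_c\hookrightarrow X_c$ which is bijective on $K$-rational points.
\end{enumerate}
\end{itheo}

\noindent
We do not treat the intermediate case of nontrivial smooth stabilisers, and we give no bound on the running time in Theorem \ref{thB}.

\subsection{Organisation of the paper}
Section \ref{sec.conv} fixes conventions. The spaces $X_c$ are built in section~\ref{sec.spaces}, which is elementary and independent of sections \ref{sec.def}--\ref{sec.general}. We perturb the equations of $V_c$ by terms involving new variables, chosen so that the perturbed equations acquire a transitive group of symmetries. Additive equations of Artin--Schreier type then force the new variables to vanish at every rational point. The scarcity of rational solutions of such equations goes back to Oesterl\'e \cite[Chap.\ VI]{Oes} and Voloch \cite{Vol}. The group law comes from a bi-additive cocycle, as in Gabber's example \cite[B.2.9]{CGP}.

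The proof of Theorem \ref{thB} takes up sections \ref{sec.def} to \ref{sec.general}. Galois cohomology only sees the points of a group over a separable closure of $K$. We can therefore compare groups through homomorphisms that are merely definable in that field, and use the decidability of its theory to check their properties (section~\ref{sec.def}). Section~\ref{sec.comm} isolates two classes of commutative groups. In the first, cohomology can be computed with units. In the second, the Cartier operator bounds the height of rational points. Section~\ref{sec.solv} reduces solvable groups to these two classes. These steps rely on results of Overkamp--Suzuki \cite{OS} and Rosengarten \cite{Ros1,Ros2} on unirational groups. In section~\ref{sec.general} we remove the semisimple part of a general group, using the classification of Conrad--Gabber--Prasad \cite{CGP}, along the lines of \cite{Bor98} and \cite{Con}. The proofs are concluded in section~\ref{sec.proofs}.

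\numberwithin{equation}{section}

\section{Conventions}\label{sec.conv}

\subsection{Fields and groups}
We fix $t\in K\smallsetminus K^p$, so that $K/\F_p(t)$ is finite and separable. We write $\Om$ for a separable closure of $K$, and $\Gamma=\Gal(\Om/K)$. For every power $q$ of $p$, the elements $1,t,\dots,t^{q-1}$ form a basis of $K$ over $K^q$, and of $\Om$ over $\Om^q$.

All group schemes are affine and of finite type. A nonempty $K$-scheme $X$ of finite type with an action of $G$ is a \emph{homogeneous space} if the morphism $G\times X\to X\times X$, $(g,x)\mapsto(gx,x)$, is faithfully flat. It is a \emph{torsor} if this morphism is an isomorphism.

A smooth connected unipotent group is \emph{split} if it is an iterated extension of copies of $\Ga$, and \emph{wound} if it contains no copy of $\Ga$. We use the following facts from \cite[\S1.1 and App.\ B]{CGP}. A smooth connected group has a largest split unipotent normal subgroup, and the $K$-unipotent radical of the quotient is wound. Woundness and the $K$-unipotent radical are compatible with separable field extensions. A torus acts trivially on a wound group.

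\subsection{Algorithms}
Schemes, group laws and actions are given by equations. We freely use the algorithms of commutative algebra over $K$, and the computation of Riemann--Roch spaces in global function fields (see \cite{Hes}). The latter also gives class groups and groups of units with respect to a finite set of places.

\section{The homogeneous spaces $X_c$}\label{sec.spaces}

\subsection{An additive polynomial}
Let $d=[K:\F_p(t)]$ and let $q>8d$ be a power of $p$. For $y=(y_0,y_1,y_3,y_4)$, put
\[ P(y):=y_0^q+t\,y_1^q+t^3y_3^q+t^4y_4^q-y_1 .\]
The exponent $2$ of $t$ is left out on purpose.

\begin{lemm}\label{lem.zero}
If $y\in K^4$ and $z\in K$ satisfy $P(y)=t^2z^q$, then $y=0$ and $z=0$.
\end{lemm}

\begin{proof}
With $y_2:=-z$, the equation reads $\sum_{j=0}^4t^jy_j^q=y_1$. We work in the function field $K\overline{\F}_p$. Suppose that some $y_j$ has a pole at a place $v$, and let $e\ge1$ be the largest order of a pole of the $y_j$ at $v$.

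The $\overline{\F}_p$-span of $1,t,\dots,t^4$ has a basis $\tau_0,\dots,\tau_4$ whose orders at $v$ are distinct. These functions have degree at most $4d$, so their orders lie in $[-4d,4d]$, and are distinct modulo $q$. As $\overline{\F}_p$ is perfect, we have $\sum t^jy_j^q=\sum\tau_ju_j^q$, where $(u_j)$ is obtained from $(y_j)$ by an invertible constant matrix. In particular, some $u_j$ has order $-e$ at $v$. The nonzero terms $\tau_ju_j^q$ have distinct orders, hence
\[ \ord_v(y_1)\le 4d-qe<-e .\]
This contradicts the choice of $e$. Thus all the $y_j$ are constant. Comparing powers of $t$ gives $y_1=\dots=y_4=0$, and then $y_0=0$.
\end{proof}

Over $K^{1/q}$, set $s:=y_0+t^{1/q}y_1+t^{3/q}y_3+t^{4/q}y_4$. Then $P=s^q-y_1$, and therefore
\begin{equation}\label{eq.coord}
(P,s,y_3,y_4)\ \text{ is an automorphism of }\Ga^4\text{ over }K^{1/q}.
\end{equation}
It follows that $P:\Ga^4\to\Ga$ is smooth and surjective, with geometrically connected kernel.

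\subsection{Definition of $X_c$}
Let $Q_1,\dots,Q_m$ be as in Theorem \ref{thD}. Throughout this section, $1\le l\le m$ and $1\le i\le n$. There are linear forms $\ell_{li}$ such that
\[ Q_l(x+a)-Q_l(x)-Q_l(a)=\sum_i\ell_{li}(a)\,x_i .\]
Let $\mathbb{V}$ be the vector group with coordinates $v=(x,w)$, where $x=(x_i)$ and $w=(w_{li})$. Consider the functions
\[ \phi_l(v):=t^2Q_l(x)^q+\sum_i\big(w_{li}\,x_i^q+t\,w_{li}^{q+1}\big),\qquad \phi_{li}(v):=t^2w_{li}^q .\]
Let $\mathbb{Y}$ be the product of $m+mn$ copies of $\Ga^4$, with coordinates $y=(y^{(l)},y^{(li)})$.

\begin{defi}
For $c\in K^m$, let $X_c\subset\mathbb{V}\times\mathbb{Y}$ be defined by
\begin{equation}\label{eq.X}
P(y^{(l)})=\phi_l(v)-t^2c_l^q,\qquad P(y^{(li)})=\phi_{li}(v)\qquad\text{for all }l,i.
\end{equation}
\end{defi}

\noindent
We abbreviate these equations as $\mathbf{P}(y)=\phi(v)-\kappa_c$, where $\mathbf{P}$ applies $P$ to each copy of $\Ga^4$ and $\kappa_c$ is a constant vector.

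\subsection{The group $G$}
We introduce variables $a=(a_i)$, $b=(b_{li})$ and $\gamma=(\gamma_{li})$, and put $\mu_{li}:=a_i^q+t\,b_{li}^q$. Let $B\subset\Ga^{n+2mn}$ be the subgroup defined by the additive equations
\begin{equation}\label{eq.B}
b_{li}=-\mu_{li}^q-t^2\ell_{li}(a)^q+t^3\gamma_{li}^q\qquad\text{for all }l,i.
\end{equation}
Their Jacobian matrix with respect to $b$ is the identity, so $B$ is smooth. The homomorphism
\[ \pi:B\to\mathbb{V},\qquad (a,b,\gamma)\mapsto(a,b), \]
is obtained by extracting $mn$ roots of order $q$. It is finite and faithfully flat, with kernel $\alpha_q^{mn}$. Hence it is a universal homeomorphism, and $B$ is connected.

For $g=(a,b,\gamma)\in B$ and $v=(x,w)\in\mathbb{V}$, define $\beta(g,v)\in\mathbb{Y}$ by $\beta^{(li)}:=0$ and
\[ \beta^{(l)}(g,v):=\sum_i\Big(-\mu_{li}x_i,\ \ -\mu_{li}w_{li},\ \ \gamma_{li}x_i-\ell_{li}(a)w_{li},\ \ \gamma_{li}w_{li}\Big).\]
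The morphism $\beta$ is additive in $g$ and in $v$.

\begin{lemm}\label{lem.cocycle}
On $B\times\mathbb{V}$, one has $\phi(v+\pi g)-\phi(v)-\phi(\pi g)=\mathbf{P}(\beta(g,v))$.
\end{lemm}

\begin{proof}
The components $\phi_{li}$ are additive, so we only need to consider $\phi_l$. For it, the left-hand side is
\[ \sum_i\Big(\big(t^2\ell_{li}(a)^q+b_{li}\big)x_i^q+t\,b_{li}w_{li}^q+\mu_{li}w_{li}\Big).\]
Fix $i$, drop the indices, and write $\ell$ for $\ell_{li}(a)$. By \eqref{eq.B},
\begin{align*}
(t^2\ell^q+b)\,x^q&=-\mu^qx^q+t^3\gamma^qx^q=P(-\mu x,\,0,\,\gamma x,\,0),\\
t\,b\,w^q+\mu w&=-t\mu^qw^q-t^3\ell^qw^q+t^4\gamma^qw^q+\mu w=P(0,\,-\mu w,\,-\ell w,\,\gamma w).
\end{align*}
Adding these two identities and summing over $i$ gives the result.
\end{proof}

Let $E_c\subset B\times\mathbb{Y}$ be defined by $\mathbf{P}(y)=\phi(\pi g)-\kappa_c$, and put $G:=E_0$. Since $\beta$ is bi-additive, the rule
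\begin{equation}\label{eq.law}
(g,\eta)\cdot(g',\eta'):=\big(g+g',\ \eta+\eta'+\beta(g,\pi g')\big)
\end{equation}
makes $B\times\mathbb{Y}$ a group, which is a central extension of $B$ by $\mathbb{Y}$. Lemma \ref{lem.cocycle} shows that $(g,\eta)\mapsto\mathbf{P}(\eta)-\phi(\pi g)$ is a homomorphism from this group to $\Ga^{m+mn}$. It is smooth and surjective, by \eqref{eq.coord}. Its kernel is $G$, and its fibre over $-\kappa_c$ is $E_c$. Thus $G$ is a smooth group and $E_c$ is a $G$-torsor.

\subsection{Proof of Theorem \ref{thD}}
The group $G$ is a central extension of $B$ by $\ker\mathbf{P}$. Both are smooth, connected, commutative and unipotent, which proves {\it(1)}. Assertion {\it(3)} and the smoothness of $X_c$ follow from \eqref{eq.coord}.

By Lemma \ref{lem.cocycle} and the bi-additivity of $\beta$, the formula
\[ (g,\eta)\cdot(v,y):=\big(v+\pi g,\ y+\eta+\beta(g,v)\big) \]
defines an action of $G$ on $X_c$. The morphism $E_c\to X_c$, $(g,y)\mapsto(\pi g,y)$, is equivariant. It is also faithfully flat, being a base change of $\pi$. Since $E_c$ is a torsor, $X_c$ is a homogeneous space. The stabiliser of a geometric point $(v,y)$ consists of the pairs $(g,-\beta(g,v))$ with $g\in\ker\pi$, so it is isomorphic to $\alpha_q^{mn}$. This proves {\it(2)}.

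Finally, $x\mapsto((x,0),0)$ is a closed immersion of $V_c$ into $X_c$. Let $((x,w),y)\in X_c(K)$. Lemma~\ref{lem.zero}, applied to the second set of equations in \eqref{eq.X}, gives $w_{li}=0$ and $y^{(li)}=0$. The first set then reads
\[ P(y^{(l)})=t^2\big(Q_l(x)-c_l\big)^q .\]
By Lemma \ref{lem.zero} again, $y^{(l)}=0$ and $Q_l(x)=c_l$. This proves {\it(4)}. \hfill$\Box$

\section{Preliminaries on definable homomorphisms}\label{sec.def}

\subsection{Separably closed fields}
For a power $q$ of $p$, every $x\in\Om$ can be written uniquely as $x=\sum_{i<q}t^ix_i^q$. We call the $x_i$ the \emph{$q$-components} of $x$. For $k\in\{K,\Om\}$, ``$k$-definable'' means first-order definable in the field $\Om$ with parameters in $k$. We need two facts, due to Ershov \cite{Ers} and Delon \cite{Del}.
\begin{enumerate}[(D1)]
\item One can decide whether a first-order sentence with parameters in $\Om$ holds in $\Om$.
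\item A $k$-definable set is given by a Boolean combination of polynomial equations over $k$ in the $q$-components of the coordinates, for some $q$. A $k$-definable map is given, piecewise, by rational functions of such components.
\end{enumerate}
For (D1), the theory of $(\Om,t)$ is decidable. Further parameters lie in a field $\F_p(t,\theta)$, and are eliminated by quantifying over the roots of the minimal polynomial of $\theta$. The same device shows that an $\Om$-definable set which is stable under $\Gamma$ is $K$-definable. Note also that a $K$-definable map is $\Gamma$-equivariant, and that it is computable by (D1).

Let $G$ be a smooth $k$-group. The $q$-components of the points of $G(\Om)$ are the $\Om$-points of a smooth $k$-group $G_{[q]}$, namely the Weil restriction of $G$ along the $q$-th power map of $k$. It is connected if $G$ is (see \cite[\S A.5]{CGP}). We identify $G_{[q]}(\Om)$ with $G(\Om)$. The inverse limit of the $G_{[q]}$ is the \emph{relative perfection} of $G$. The next lemma is well known (compare \cite{Mes}).

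\begin{lemm}\label{lem.def}
Let $G$ and $G'$ be smooth $k$-groups.
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item Every $k$-definable normal subgroup of $G(\Om)$ is the kernel of a surjective $k$-definable homomorphism $G(\Om)\to G''(\Om)$, for some smooth $k$-group $G''$.
\item If $G$ is connected, every $\Om$-definable homomorphism $G(\Om)\to G'(\Om)$ comes from a homomorphism of algebraic groups $G_{[q]}\to G'$ over $\Om$, for some $q$.
\end{enumerate}
\end{lemm}

\begin{proof}
{\it(1)} By (D2), the subgroup is the set of $\Om$-points of a constructible subset of some $G_{[q]}$. Its Zariski closure $N$ is a smooth normal $k$-subgroup. The subgroup contains the $\Om$-points of a dense open subset of $N$, so it equals $N(\Om)$. Take $G''=G_{[q]}/N$.

{\it(2)} By (D2), the homomorphism agrees with a morphism on the $\Om$-points of a dense open subset of some $G_{[q]}$. The translates of this subset by $\Om$-points cover $G_{[q]}$.
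\end{proof}

\begin{lemm}\label{lem.Gm}
Over $\Om$, every central extension of $\Ga$ or of $(\Gm^r)_{[q]}$ by a torus splits. Every $\Om$-definable endomorphism of the group $\Om^\times$ has the form $x\mapsto x^e$ with $e\in\Z$.
\end{lemm}

\begin{proof}
Let $R$ be one of the two groups. It is open in an affine space, so its Picard group vanishes, and the extension has a scheme-theoretic section preserving the identity. The associated $2$-cocycle is a morphism from $R\times R$ to a torus which is trivial on both axes. It is trivial by Rosenlicht's theorem on units.

The group $(\Gm)_{[q]}$ is the complement in $\A^q$ of the zero locus of the irreducible polynomial $\sum t^ix_i^q$. Its characters are therefore the powers of this polynomial, and we conclude by Lemma \ref{lem.def}{\it(2)}.
\end{proof}

\subsection{Cocycles}
A continuous cocycle of $\Gamma$ is given as a function on $\Gal(L/K)$ with values in the $L$-points, for some finite Galois extension $L/K$. We say that it is \emph{trivial} if its class is. We record the two forms of d\'evissage that will be used.

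\begin{lemm}\label{lem.dev}
Let $1\to N\to M\to W\to1$ be an exact sequence of discrete groups with a continuous action of $\Gamma$. Let $z$ be a $1$-cocycle in $M$, defined over $L$, with image $\bar z$ in $W$. For each $w\in W$ such that $\bar z_\sigma=w^{-1}\sigma(w)$ for all $\sigma$, choose a lift $g_w\in M$ and put $z^w_\sigma:=g_wz_\sigma\sigma(g_w)^{-1}$.
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item Each such $w$ is fixed by $\Gal(\Om/L)$, and $z^w$ is a cocycle in $N$. The cocycle $z$ is trivial if and only if some $z^w$ is trivial in $N$.
\item If $\HH^1(K,N)$ is trivial, then $z$ is trivial if and only if $\bar z$ is.
\end{enumerate}
\end{lemm}

\begin{proof}
If $z_\sigma=g^{-1}\sigma(g)$, let $w$ be the image of $g$. Then $g_w=\nu g$ with $\nu\in N$, and $z^w_\sigma=\nu\sigma(\nu)^{-1}$. The other assertions are immediate.
\end{proof}

\section{Two classes of commutative groups}\label{sec.comm}

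\subsection{Toroidal groups}
We begin with the groups whose separable points are built from $\Om^\times$.

\begin{defi}\label{def.tor}
A smooth $K$-group $G$ is \emph{toroidal} if there are a homomorphism of $K$-tori $T_1\to T_2$ and a $K$-definable homomorphism $T_2(\Om)\to G(\Om)$ which form an exact sequence
\[ 1\to T_1(\Om)\to T_2(\Om)\to G(\Om)\to1 .\]
\end{defi}

\begin{lemm}\label{lem.tor}
Given such a sequence, one can decide whether a $1$-cocycle in $G(\Om)$ is trivial. If $G$ is a torus, the same holds for $2$-cocycles.
\end{lemm}

\begin{proof}
Choose a finite Galois extension $L/K$, with group $\Delta$, which splits the tori and over which the cocycle is defined. By Hilbert's Theorem 90, $G(L)=\Lambda\otimes L^\times$, where $\Lambda$ is the cokernel of the map of cocharacter lattices. Inflation from $\Delta$ to $\Gamma$ is injective in degree $1$, and in degree $2$ if $G$ is a torus. So we may work with the cohomology of $\Delta$.

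Choose a nonempty finite set $\Sigma$ of places of $K$, and let $U\subset L^\times$ be the group of $\Sigma$-units. We take $\Sigma$ so large that $L/K$ is unramified outside $\Sigma$, that every intermediate field has trivial $\Sigma$-class group, and that the values of the cocycle come from $\Lambda\otimes U$.

Let $w$ be a place of $L$ not above $\Sigma$, with decomposition group $D$. The prime of $L^D$ below $w$ is principal and inert in $L$. Hence the prime ideal of $w$ has a generator fixed by $D$. Choosing one such generator in each $\Delta$-orbit of places gives an equivariant section of the divisor map. Thus $U$ is a direct summand of the $\Delta$-module $L^\times$.

The cocycle is therefore trivial if and only if it is trivial in $\Lambda\otimes U$. This is an explicit finitely generated $\Delta$-module, so the question is one of linear algebra over $\Z$.
\end{proof}

To produce toroidal groups we use the following result, stated here over $\Om$. Let $\nu_e$ be the quotient $(\mathrm{R}_{\Om^{1/p^e}/\Om}\Gm)/\Gm$, so that $\nu_e(\Om)\simeq\Om^\times/\Om^{\times p^e}$.

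\begin{theo}[Overkamp--Suzuki {\cite[Thm.\ 1.3]{OS}}]\label{thOS}
The relative perfections of commutative unirational wound unipotent $\Om$-groups form a category equivalent to that of finite abelian $p$-groups. The group $\nu_e$ corresponds to $\Z/p^e\Z$.
\end{theo}

\noindent
By Lemma \ref{lem.def}{\it(2)}, morphisms between these relative perfections are the same as $\Om$-definable homomorphisms between the groups of $\Om$-points.

\begin{prop}\label{prop.tor}
Let $G$ be a commutative unirational $K$-group such that $G_\Om$ contains no copy of $\Ga$. Then $G$ is toroidal.
\end{prop}

\begin{proof}
We first work over $\Om$. Let $T\simeq\Gm^s$ be the maximal torus of $G$. The unipotent group $W=G/T$ is unirational, and it is wound by Lemma \ref{lem.Gm}. Theorem \ref{thOS} gives a definable surjection $f:(\Om^\times)^r\to W(\Om)$ whose kernel is the image of a map $\delta:(x_i)\mapsto(x_i^{p^{e_i}})$. By Lemmas \ref{lem.def}{\it(2)} and \ref{lem.Gm}, $f$ lifts to a definable homomorphism $\tilde f$ with values in $G(\Om)$. We obtain a surjection
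\[ (\Om^\times)^r\times T(\Om)\to G(\Om),\qquad (x,\tau)\mapsto\tilde f(x)\,\tau .\]
Its kernel is the image of $x\mapsto(\delta x,\tilde f(\delta x)^{-1})$, and this map is given by monomials, by Lemma \ref{lem.Gm}. Hence $G(\Om)$ is definably isomorphic to $\Lambda\otimes\Om^\times$, where $\Lambda$ is an extension of a finite abelian $p$-group by $\Z^s$. In other words, $G(\Om)$ is a product of copies of $\Om^\times$ and of groups $\nu_e(\Om)$.

A definable homomorphism $\Om^\times\to\nu_e(\Om)$ factors through $\Om^\times/\Om^{\times p^e}$. So Lemma \ref{lem.Gm} and Theorem~\ref{thOS} identify $\Lambda$ with the group of all definable homomorphisms $\Om^\times\to G(\Om)$. The group $\Gamma$ acts on it by conjugation. It does so through a finite quotient, since $\Lambda$ is finitely generated and each of its elements involves finitely many parameters. The isomorphism $\Lambda\otimes\Om^\times\to G(\Om)$ is evaluation, so it is equivariant.

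Choose a resolution $0\to\Lambda_1\to\Lambda_2\to\Lambda\to0$ by $\Gamma$-lattices, and let $T_j$ be the torus with cocharacter lattice $\Lambda_j$. The torsion of $\Lambda$ is $p$-primary and $\Om^\times$ has no $p$-torsion, so the resolution stays exact after tensoring with $\Om^\times$. The resulting map $T_2(\Om)\to G(\Om)$ is definable and equivariant, hence $K$-definable.
\end{proof}

\subsection{Poleless groups}
For $f\in\Om$, write $f'=\mathrm{d}f/\mathrm{d}t$, and let $\Ca(f)$ be the last $p$-component of $f$. Thus $f\,\mathrm{d}t\mapsto\Ca(f)\,\mathrm{d}t$ is the Cartier operator, which we also denote by $\Ca$. It has the following classical properties.
\begin{enumerate}[(C1)]
\setlength{\itemsep}{0pt}
\item It is additive, $\Ca(a^pf)=a\,\Ca(f)$, and $\Ca(f'/f)=f'/f$.
\item If $\omega$ has a pole of order at most $e$ at a place, then $\Ca\omega$ has a pole of order at most $1+(e-1)/p$ there. Moreover, $\Res(\Ca\omega)^p=\Res\omega$.
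\end{enumerate}
We apply $\Ca$ to vectors entry by entry, and write $r^{(q)}$ for the vector of $q$-th powers of the entries of $r$.

\begin{defi}\label{def.pl}
A smooth $K$-group $W$ is \emph{poleless} if there are matrices $A$ and $A'$ over $K$, with $N$ columns and with $A$ square, such that:
\begin{enumerate}[(i)]
\setlength{\itemsep}{0pt}
\item there is a $K$-definable injection of $W(\Om)$ into $\mathcal{U}:=\{u\in\Om^N:\ u=\Ca(Au),\ \Ca(A'u)=0\}$;
\item the system $r^{(p)}=Ar$, $A'r=0$ has no nonzero solution in $\overline{K}^N$.
\end{enumerate}
\end{defi}

\begin{lemm}\label{lem.pl}
Given these data and a finite separable extension $L/K$, the set $W(L)$ is finite and can be computed.
\end{lemm}

\begin{proof}
By (ii) and the Nullstellensatz, we can find identities which express a power of each $r_i$ in terms of the equations in (ii). Let $\Sigma$ be a finite set of places of $L$ containing the poles of the entries of $A$ and $A'$, and the poles of the coefficients of these identities.

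Let $u\in\mathcal{U}\cap L^N$. Suppose that the forms $u_i\,\mathrm{d}t$ have largest pole order $e\ge1$ at a place $v$. Let $a_v\ge0$ bound the orders of the poles of the entries of $A$ at $v$, with $a_v=0$ for $v\notin\Sigma$. By (C2) we have $e\le1+(e+a_v-1)/p$, that is,
\[ e\le1+\frac{a_v}{p-1} .\]
If $v\notin\Sigma$, the poles are thus simple. By (C2), the vector $r$ of residues satisfies $r^{(p)}=A(v)r$ and $A'(v)r=0$. The identities then give $r=0$, which is absurd.

So the forms $u_i\,\mathrm{d}t$ have poles only in $\Sigma$, of bounded order. They lie in a finite set which we can list. The injection in (i) maps $W(L)$ into $\mathcal{U}\cap L^N$, and its preimages can be found by (D1).
\end{proof}

The finiteness of $W(K)$ for the groups in the next proposition is known (see \cite[\S1.2]{OS}). What we need is the effective form provided by Lemma \ref{lem.pl}.

\begin{prop}\label{prop.pl}
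Let $W\neq0$ be a smooth connected commutative $K$-group killed by $p$, such that $W_\Om$ has no nontrivial unirational subgroup. Then $W$ is poleless.
\end{prop}

\begin{proof}
The group $W$ is wound. By \cite[B.1.7, B.1.13]{CGP}, it is the zero scheme of one additive polynomial $F$ whose principal part $\sum c_ix_i^{q_i}$ has no nontrivial zero over $K$. Here the principal part is the sum of the terms of highest degree in each variable. Let $q=p^k$ be the largest of the $q_i$; we have $k\ge1$ because $W\ne0$. Replace each $x_i$ by its $(q/q_i)$-components. In the new variables, the equation becomes
\[ \sum_jc_jx_j^q=F_0(x), \]
where $F_0$ is additive of degree less than $q$, and the $c_j$ are linearly independent over $K^q$.

Complete the $c_j$ to a basis of $K$ over $K^q$. This is also a basis of $\Om$ over $\Om^q$, and the $q$-th roots of the coordinates of $f\in\Om$ in it have the form $\Ca^k(d_jf)$ with $d_j\in K$. For $h<k$, we have $\Ca^k(ax^{p^h})=\Ca^{k-h}(\Ca^h(a)x)$. Taking coordinates, we see that the equation is equivalent to a system
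\[ x=\sum_{e=1}^k\Ca^e(A_ex),\qquad 0=\sum_{e=1}^k\Ca^e(A'_ex), \]
with matrices $A_e,A'_e$ over $K$. For $1\le j<k$, put $\xi_j=\sum_{e>j}\Ca^{e-j}(A_ex)$ and $\zeta_j=\sum_{e>j}\Ca^{e-j}(A'_ex)$, and let $\xi_k=\zeta_k=0$. The system becomes
\[ x=\Ca(A_1x+\xi_1),\quad \xi_j=\Ca(A_{j+1}x+\xi_{j+1}),\quad \zeta_j=\Ca(A'_{j+1}x+\zeta_{j+1}),\quad 0=\Ca(A'_1x+\zeta_1). \]
Hence $x\mapsto u=(x,\xi,\zeta)$ is a $K$-definable group isomorphism from $W(\Om)$ onto a set $\mathcal{U}$ as in (i).

Suppose that (ii) fails, and let $r\neq0$ be a solution. Choose $h$ such that $\rho:=r^{(p^h)}$ lies in $\Om^N$. For $f\in\Om^\times$, put $u(f):=\Ca^h(\rho f'/f)$. By (C1),
\[ A'u(f)=\Ca^h\big((A'r)^{(p^h)}f'/f\big)=0,\qquad \Ca(Au(f))=\Ca^{h+1}\big(\rho^{(p)}f'/f\big)=u(f). \]
So $f\mapsto u(f)$ is a definable homomorphism $\Om^\times\to\mathcal{U}\simeq W(\Om)$. It is nonzero: if $f$ has a simple zero at a place of $K(\rho)$ where $\rho$ is regular and nonzero, then $u(f)\,\mathrm{d}t$ has a nonzero residue there. By Lemma~\ref{lem.def}{\it(2)}, we get a nonzero homomorphism $(\Gm)_{[q']}\to W_\Om$. Its image is a nontrivial unirational subgroup, contrary to the hypothesis.
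\end{proof}

\section{Solvable groups}\label{sec.solv}

\subsection{A trichotomy}
We use three results of Rosengarten. They apply because $[K:K^p]=p$.
\begin{enumerate}[(R1)]
\setlength{\itemsep}{0pt}
\item A solvable unirational $K$-group containing no copy of $\Ga$ is commutative \cite[Thm.\ 1.5]{Ros1}.
\item The largest unirational subgroup of a $K$-group is compatible with separable field extensions \cite[Thm.\ 1.6 and its corollaries]{Ros1}.
\item An extension of a unirational $K$-group by a unirational $K$-group is unirational \cite{Ros2}. The commutative wound case is also proved in \cite{OS}.
\end{enumerate}

\begin{prop}\label{prop.tri}
Every smooth connected solvable $K$-group $G$ has one of the following properties.
\begin{enumerate}[(a)]
\setlength{\itemsep}{0pt}
\item It has a nontrivial split unipotent normal subgroup.
\item It has a smooth normal subgroup $N$ such that $G/N$ is poleless and has positive dimension.
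\item It is toroidal.
\end{enumerate}
\end{prop}

\begin{proof}
Assume that (a) fails, so that the $K$-unipotent radical $U$ of $G$ is wound. The quotient $G/U$ is solvable and pseudo-reductive, hence commutative \cite[1.2.3]{CGP}. It has no nontrivial smooth connected unipotent subgroup, even over $\Om$. Therefore $G_\Om$ contains no copy of $\Ga$. A maximal torus $T$ of $G$ acts trivially on $U$ and on $G/U$, so it is central. Thus $G_1:=G/T$ is unipotent.

Let $G_{j+1}$ be the subgroup of $G_j$ generated by $[G_1,G_j]$ and by the $p$-th powers in $G_j$. These groups are smooth, connected, and trivial for large $j$. Put $A_j=G_j/G_{j+1}$.

Suppose first that $A_1$ is not unirational. Let $W\ne0$ be its quotient by its largest unirational subgroup. By (R3) and (R2), $W_\Om$ has no nontrivial unirational subgroup. The kernel of $G\to W$ is smooth, so Proposition~\ref{prop.pl} gives (b).

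Suppose now that $A_1$ is unirational. The group $A_{j+1}$ is generated by the images of the commutator morphism $A_1\times A_j\to A_{j+1}$ and of the $p$-th power morphism $A_j\to A_{j+1}$. By induction, all the $A_j$ are unirational. So is the torus $T$. Hence $G$ is unirational by (R3), and commutative by (R1). Proposition~\ref{prop.tor} gives~(c).
\end{proof}

\subsection{The algorithm in the solvable case}
Each of (a), (b), (c) is witnessed by finite data: equations of groups and homomorphisms, matrices, and first-order formulas. Whether such data are a valid witness can be checked by commutative algebra and by (D1). For this, a split unipotent group comes with a filtration and isomorphisms of its graded pieces with $\Ga$, and a torus comes with a splitting over a finite separable extension. A witness which is known to exist can therefore be found by exhaustive search.

\begin{prop}\label{prop.solv}
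There is an algorithm which, given a smooth solvable $K$-group $G$, decides whether a $1$-cocycle $z$ in $G(\Om)$ is trivial.
\end{prop}

\begin{proof}
We argue by induction on $\dim G$. The group of components of $G$ is finite, so Lemma~\ref{lem.dev}{\it(1)} reduces the question to finitely many cocycles in the identity component. We may thus assume that $G$ is connected, and search for a witness to one of the cases of Proposition \ref{prop.tri}.

In case (a), the split unipotent subgroup has trivial $\HH^1$. By Lemma \ref{lem.dev}{\it(2)}, we can replace $G$ by the quotient, which has smaller dimension. In case (b), let $z$ be defined over $L$. We compute the finite set $(G/N)(L)$ by Lemma \ref{lem.pl}. Lemma \ref{lem.dev}{\it(1)} then leaves finitely many cocycles in $N(\Om)$ to be tested, and $\dim N<\dim G$. In case (c), we apply Lemma \ref{lem.tor}.
\end{proof}

\section{Reduction to solvable groups}\label{sec.general}

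In this section, $G$ is a smooth connected $K$-group whose $K$-unipotent radical $U$ is wound. We let $H=G/U$, which is pseudo-reductive.

\subsection{The pseudo-reductive quotient}
Since $[K:K^p]=p$, the classification of Conrad, Gabber and Prasad applies in every characteristic. We use it in the following form (see \cite[Thm.\ 10.2.1]{CGP} and \cite[\S2.3]{Con}).

\begin{theo}[Conrad--Gabber--Prasad]\label{thCGP}
The group $H$ is the quotient of a semidirect product $\widetilde H\rtimes C_H$ by a smooth central subgroup, where:
\begin{enumerate}[(1)]
\setlength{\itemsep}{0pt}
\item $C_H$ is a Cartan subgroup of $H$, and is commutative. It acts trivially on a Cartan subgroup $\widetilde C$ of $\widetilde H$, and the homomorphism $j:\widetilde H\to H$ maps $\widetilde C$ into $C_H$.
\item $\widetilde H$ is a product of Weil restrictions, from finite extensions of $K$, of groups which are simply connected semisimple, basic exotic, or basic non-reduced.
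\end{enumerate}
A group of one of the last two kinds has a homomorphism to a Weil restriction of a simply connected semisimple group which is bijective on points over a separable closure.
\end{theo}

A finite extension of $K$ has the form $K_1^{1/q}$ with $K_1/K$ separable. Raising coordinates to the $q$-th power identifies the $\Om$-points of a Weil restriction from $K_1^{1/q}$ with those of a Weil restriction from $K_1$. We thus obtain a simply connected semisimple $K$-group $S$ and a homomorphism $\widetilde H\to S$ which is bijective on $\Om$-points. We identify $\widetilde H(\Om)$ with $S(\Om)$.

Let $\widetilde T$ be the maximal torus of $\widetilde C$. Its image $T$ is a maximal torus of $S$, in which $\widetilde T(\Om)$ is Zariski dense. Taking centralisers of $\widetilde T(\Om)$ shows that $\widetilde C(\Om)=T(\Om)$. The group $H(\Om)$, and hence $G(\Om)$, acts $K$-definably on $S(\Om)$. The map $j$ is equivariant, and $j(x)$ acts as conjugation by $x$. Finally, $H(\Om)=j(S(\Om))\,C_H(\Om)$, because the central subgroup in Theorem \ref{thCGP} is smooth.

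\subsection{Lifting through the wound radical}
The group $S(\Om)$ is a product of simply connected Chevalley groups over $\Om$. These are perfect, and simple modulo their finite centres.

\begin{lemm}\label{lem.split}
Every central extension of $S(\Om)$ by an abelian group $A$ of finite $p$-power exponent splits, and the splitting is unique.
\end{lemm}

\begin{proof}
As the factors of $S(\Om)$ are perfect, uniqueness is clear and we may assume that there is only one factor. By \cite[\S7]{Ste}, the extension splits if its Steinberg cocycle $c:\Om^\times\times\Om^\times\to A$ is trivial. This is a normalised $2$-cocycle with
\[ c(a,b)=c(b^{-1},a)=c(a,-ab),\qquad c(a,b)=c(a,(1-a)b)\quad(a\ne1), \]
and $(a,b)\mapsto c(a,b^2)$ is bimultiplicative. The last map therefore factors through $K_2(\Om)$.

The norm $\mathrm{N}$ from $\Om^{1/p}$ to $\Om$ sends $b^{1/p}$ to $b$. The projection formula gives $\{a,b\}=p\cdot\mathrm{N}\{a^{1/p},b^{1/p}\}$, so $K_2(\Om)$ is $p$-divisible. Hence $c(a,b^2)=1$ for all $a,b$. By the cocycle identity and the first relation, $c(a,b)$ depends only on the classes of $a$ and $b$ modulo squares.

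If $p$ is odd, every element of $\Om$ is a square and we are done. If $p=2$ and $a$ is not a square, write $b=x^2+ay^2$. If $xy=0$, then $c(a,b)$ equals $c(a,1)$ or $c(a,-a)$. Otherwise $c(a,b)=c(a',1-a')$ with $a'=ay^2/x^2$. In each case $c(a,b)=1$.
\end{proof}

\begin{lemm}\label{lem.lift}
The map $j$ lifts to a $K$-definable, $G(\Om)$-equivariant homomorphism $s:S(\Om)\to G(\Om)$.
\end{lemm}

\begin{proof}
Let $Z$ be the centraliser of $U(\Om)$ in $G(\Om)$, and let $\bar Z$ be its image in $H(\Om)$. Both are normal subgroups. Since $U$ is wound, $Z$ contains the $\Om$-points of every torus of $G$. Every torus of $H$ is the isomorphic image of a torus of $G$, so $\bar Z$ contains $j(\widetilde T(\Om))$. Thus $j^{-1}(\bar Z)$ is a normal subgroup of $S(\Om)$ containing a Zariski dense subgroup of $T$. Its projection to each factor is not central, so it is the whole of $S(\Om)$.

It follows that
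\[ M:=\{(g,x)\in Z\times S(\Om):\ g\text{ maps to }j(x)\} \]
is an extension of $S(\Om)$ by the centre of $U(\Om)$. This extension is central, and its kernel has finite $p$-power exponent. Lemma \ref{lem.split} gives a unique splitting $x\mapsto(s(x),x)$. Uniqueness implies that $s$ is equivariant.

By the Bruhat decomposition, each $x\in S(\Om)$ is a product of a bounded number of root elements, hence of commutators $[x_i,x'_i]$. Then $(s(x),x)$ is the product of the commutators of arbitrary lifts of $x_i$ and $x'_i$ to $M$. This defines $s$ with parameters in $K$.
\end{proof}

Let $C\subset G$ be the preimage of $C_H$. It is a smooth connected solvable group.

\begin{prop}\label{prop.ext}
The map $(x,g)\mapsto s(x)g$ gives a central extension of $\Gamma$-groups
\begin{equation}\label{eq.ext}
1\to T(\Om)\to S(\Om)\rtimes C(\Om)\to G(\Om)\to1,
\end{equation}
where $T(\Om)$ is embedded by $x\mapsto(x^{-1},s(x))$.
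\end{prop}

\begin{proof}
The map is a homomorphism because $s$ is equivariant. It is onto because $C\supset U$ and $H(\Om)=j(S(\Om))\,C_H(\Om)$. We have $s(T(\Om))\subset C(\Om)$. Conversely, if $s(x)\in C(\Om)$, then conjugation by $x$ fixes $T(\Om)$ pointwise, so $x\in T(\Om)$. This identifies the kernel. An element $(x^{-1},s(x))$ of the kernel commutes with $S(\Om)$, since $s(x)$ acts as conjugation by $x$. It commutes with $C(\Om)$, since $C(\Om)$ fixes $x$ and $s$ is equivariant.
\end{proof}

\section{Proofs of the main results}\label{sec.proofs}

\subsection{Proof of Theorem \ref{thA}}
We first recall a standard finite $K$-scheme $V_0$ with points over all completions but no rational point. Choose two places $v_1\neq v_2$. Choose functions $f_1,f_2$ such that $f_i$ has a single pole, at $v_i$ and of order prime to $p$, and vanishes at the other place. The equations $x^p-x=f_i$ generate an extension with group $(\Z/p\Z)^2$, all of whose decomposition groups are cyclic. Each place of $K$ therefore splits in one of its $p+1$ subfields of degree $p$. Let $V_0$ be the disjoint union of the spectra of these subfields.

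Now let $V$ be any affine $K$-scheme of finite type. By adding variables for the monomials in its equations, we can write $V\sqcup V_0$ in the form $V_c$ of Theorem \ref{thD}. That theorem produces, effectively, a group $G$ and a homogeneous space $X_c$ with $X_c(K)=V(K)$. The space $X_c$ contains $V_0$, so it has points over all completions. The pair $(G,X_c)$ thus meets all the requirements of Theorem \ref{thA}. An algorithm for such pairs would contradict Theorem~\ref{H10}. \hfill$\Box$

\begin{rema}
The group in Theorem \ref{thD} does not depend on $c$. Let $D\subset K$ be a Diophantine set. By adding an equation $x_1=c_1$, we get a single group $G$ and a family of homogeneous spaces of $G$, parametrised by $c_1\in K$, whose members have a rational point exactly when $c_1\in D$.
\end{rema}

\subsection{Proof of Theorem \ref{thB}}
Let $X$ be a $G$-torsor. By (D1), we can decide whether $X(\Om)$ is empty. If it is, then so is $X(K)$. Otherwise we find a point of $X(\Om)$. It defines a $1$-cocycle $z$ in $G(\Om)$, and $X(K)\neq\emptyset$ if and only if $z$ is trivial.

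The Zariski closure of $G(\Om)$ is a smooth $K$-subgroup with the same $\Om$-points as $G$. We find it by search, and so assume that $G$ is smooth. By Lemma \ref{lem.dev}{\it(1)}, we may also assume that $G$ is connected.

After dividing $G$ by its largest split unipotent normal subgroup, we are in the setting of section~\ref{sec.general}. We therefore search for the following data: a split unipotent normal subgroup of $G$; a simply connected semisimple group $S$ with a torus $T$; a smooth solvable group $C$; and $K$-definable maps which give a central extension \eqref{eq.ext} for the quotient of $G$. The group $S$ is recognised by an isomorphism with a simply connected Chevalley group over a finite separable extension. Exactness and centrality are checked by (D1). The search ends, by Proposition~\ref{prop.ext}. By Lemma~\ref{lem.dev}{\it(2)}, we may replace $G$ by the quotient.

Let $L/K$ be a finite Galois extension which splits $T$, and embed $T$ in $I:=\mathrm{R}_{L/K}(T_L)$. Then $\HH^1(K,I)$ is trivial. Let $\mathcal{G}$ be the pushout of \eqref{eq.ext} along $T(\Om)\to I(\Om)$. It is a $\Gamma$-group in which we can compute. Since $T\to I$ is injective, there are two exact sequences
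\[ 1\to I(\Om)\to\mathcal{G}\to G(\Om)\to1,\qquad 1\to S(\Om)\to\mathcal{G}\to\big(C(\Om)\times I(\Om)\big)/T(\Om)\to1, \]
and the first one is central. By Lemma \ref{lem.def}{\it(1)}, the last quotient is $K$-definably isomorphic to $G_2(\Om)$ for a smooth $K$-group $G_2$. This group is solvable, and we find it by search.

Lift $z$ to a continuous cochain in $\mathcal{G}$. Its coboundary is a $2$-cocycle in $I(\Om)$, and Lemma \ref{lem.tor} decides whether it is trivial. If it is not, then $z$ is not trivial. If it is, then $z$ lifts to a cocycle $z_1$ in $\mathcal{G}$, which we find by search. Let $z_2$ be the image of $z_1$ in $G_2(\Om)$.

The set $\HH^1(K,S)$ is trivial, by Harder's theorem on simply connected semisimple groups over global function fields \cite{Har}. Applying Lemma \ref{lem.dev}{\it(2)} to the two sequences, we obtain
\[ z\text{ is trivial}\iff z_1\text{ is trivial}\iff z_2\text{ is trivial}. \]
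The last condition is decided by Proposition \ref{prop.solv}. \hfill$\Box$

\subsection{Proof of Corollary \ref{corC}}
In {\it(1)}, the closed subscheme $\{g\in G:\ gy=y'\}$ is either empty or a torsor under the stabiliser of $y$. We can decide which, and in the second case we apply Theorem \ref{thB}. Assertion {\it(2)} is the case of $\mathrm{GL}_n$ acting on structure constants. For {\it(3)}, choose a degree $e$ such that both subschemes are cut out by their forms of degree $e$. If the two spaces of forms have different dimensions, the answer is negative. Otherwise we apply {\it(1)} to the action of $\mathrm{GL}_{n+1}$ on the Grassmannian containing them. \hfill$\Box$

\begin{rema}
A homogeneous space of a commutative group $G$ is a torsor under the quotient of $G$ by the kernel of the action, so Theorem \ref{thB} applies to it. The nilpotency class $2$ in Theorem \ref{thA} therefore cannot be lowered.
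\end{rema}

\noindent\hfill\rule{7cm}{0.5pt}\hfill\phantom{.}

\end{document}
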